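# BALANCED IMBEDDINGS, MOMENT MAPS, AND THE OPERATOR NORM

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $(X,L)$ be a compact connected polarized manifold of complex dimension $n$, with $\mathrm{Aut}(X,L)/\mathbf C^\times$ discrete. Donaldson [D] showed that a metric of constant scalar curvature in $c_1(L)$ gives rise to balanced bases of $H^0(L^k)$ for all large $k$. Such bases are the zeros of a moment map, and he finds them by deforming approximate zeros. This requires a bound for the inverse of the derivative $Q$ of the moment map, uniform over the bases of $R$-bounded geometry at which the moment map is small.

The operator $Q$ acts on trace-free Hermitian matrices. Let $\Lambda_p$ be the norm of $Q^{-1}$ when matrices are measured in the Schatten $p$-norm. Thus $p=2$ is the Hilbert–Schmidt norm and $p=\infty$ is the operator norm. Donaldson proved $\Lambda_2\le Ck^4$, and Phong and Sturm [PS] improved this to $\Lambda_2\le Ck^2$.

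It is the operator norm, however, that controls the geometry of the imbedding. Donaldson conjectured that $\Lambda_\infty\le Ck$ (see [D, §4.3] and [PS, Remark 1]). Fine [F] disproved this by showing that $L^2$-orthonormal bases have $\Lambda_p\ge ck^2$, so that the Phong–Sturm bound is sharp. Further results on the spectrum of $Q$ can be found in [H], [IP] and [Se]. For the operator norm, the best upper bound we know of is the consequence $\Lambda_\infty\le Ck^{2+n/2}$ of [PS]. The natural remaining question is whether $\Lambda_\infty\le Ck^2$.

In this paper we answer this question and find the exact order of growth. Under the hypotheses of [D] and [PS], and on every $(X,L)$ as above,
$$\sup\Lambda_\infty\asymp k^2\quad(n\le2),\qquad\qquad \sup\Lambda_\infty\asymp k^{1+n/2}\quad(n\ge3).$$
More precisely, let $\eta$ bound both the moment map and the distance from the induced metric to the reference metric. For $C_0/k\le\eta\le R$ and $1\le p\le\infty$ we prove
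$$\sup\Lambda_p\asymp k^2(k\eta)^{\alpha_p},\qquad \alpha_p=\max\Big(0,\ n\Big|\frac12-\frac1p\Big|-1\Big).\tag{1.1}$$
The case $p=2$ is the result of Phong–Sturm and Fine. For $\eta=O(1/k)$ we get $\Lambda_\infty\le Ck^2$ in every dimension. This range contains the $L^2$-orthonormal bases and Donaldson's balanced bases, and for $n\ge3$ it cannot be enlarged.

The change of behavior at $n=3$ has a classical parallel. Weak solutions of fourth order elliptic equations with rough coefficients are bounded up to real dimension four (Frehse [Fr]), but not beyond (Maz'ya [Ma]). Our argument for surfaces is a matrix version of Moser's logarithmic estimate [Mo]. In higher dimensions we combine Donaldson's use of the $\bar\partial$-Laplacian with a blow-up argument in the manner of Simon [Si]. Our examples do not come from rough metrics. They are perturbations of a basis which couple distant points of $X$ and leave the metric almost unchanged.

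Notation is set up in §2, and §3 collects the basic estimates, largely following [PS]. In §4 we state the upper bound in (1.1) (Theorem 1) and reduce it to two propositions, proved in §5 and §6. The lower bound (Theorem 2) is proved in §7.

## §2. The derivative of the moment map

Fix a Kähler metric $\omega_0\in c_1(L)$, an integer $r\ge4$ and a number $R>1$, and put $\tilde\omega_0=k\omega_0$. Throughout, $k$ is large. The constants $C,c>0$ depend only on $X,L,\omega_0,r,R$ and on the parameters shown as subscripts.

We regard a basis of $H^0(L^k)$ as a holomorphic section $z=(s_0,\dots,s_N)$ of $L^k\otimes\mathbf C^{N+1}$, and give $L^k$ the metric for which $|z|=1$. Its curvature is the induced Fubini–Study form $\tilde\omega=\frac{\sqrt{-1}}{2\pi}g_{i\bar j}\,dw^i\wedge d\bar w^j$. Norms, balls and covariant derivatives refer to $g$, and integrals to $dV=\tilde\omega^n/n!$. Hermitian products are linear in the first variable, and $uv^*$ is the matrix $a\mapsto\langle a,v\rangle u$. We write $\|A\|_p$ for the Schatten norms of a matrix.

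Put $z_i=\nabla_iz$ and $z_{ij}=\nabla_j\nabla_iz$. Differentiating $|z|^2=1$ gives
$$\nabla_{\bar j}z_i=-g_{i\bar j}z,\qquad \langle z_i,z\rangle=0,\qquad\langle z_i,z_j\rangle=g_{i\bar j},\qquad \langle z_{ij},z\rangle=\langle z_{ij},z_l\rangle=0.\tag{2.1}$$
Write
$$M=\int zz^*=D+E,$$
with $D$ scalar and $E$ trace-free. By Riemann–Roch, $D=1+O(1/k)$. The matrix $\sqrt{-1}E$ is the value of Donaldson's moment map, and $z$ is balanced when $E=0$.

For $1/k\le\eta\le R$, let $\mathcal B_k(R,\eta)$ be the set of bases with
$$\tilde\omega>R^{-1}\tilde\omega_0,\qquad\|\tilde\omega-\tilde\omega_0\|_{C^r(\tilde\omega_0)}<\eta,\qquad\|E\|_\infty<\min(\eta,\tfrac1{10}).\tag{2.2}$$
For $\eta=R$, the first two conditions are the definition of $R$-bounded geometry. Hence $\mathcal B_k(R,R)$ contains all the bases allowed in [D] and [PS].

For a real function $\phi$ put $\phi^i=g^{i\bar j}\phi_{\bar j}$, $\Delta\phi=g^{i\bar j}\phi_{i\bar j}$ and $\mathcal D\phi=(\nabla_{\bar i}\nabla_{\bar j}\phi)$. We identify $\mathcal D\phi$ with $\bar\partial(\phi^i\partial_i)$. To a Hermitian matrix $A$ we attach
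$$f=f_A=\langle Az,z\rangle,\qquad v=v_A=Az-fz-f^iz_i.$$
By (2.1), $v$ is the component of $Az$ orthogonal to $z,z_1,\dots,z_n$, and
$$f_{\bar i}=\langle Az,z_i\rangle,\qquad f_{\bar i\bar j}=\langle Az,z_{ij}\rangle=\langle v,z_{ij}\rangle,\qquad\bar\partial v=-(\bar\partial f^i)z_i.\tag{2.3}$$
So $v$ represents the normal part of the vector field on $\mathbf P^N$ defined by $A$. Define $Q$ and $q$ by
$$\mathrm{tr}(A'\,QA)=\mathrm{Re}\int\langle v_A,v_{A'}\rangle,\qquad q(A)=\int|v_A|^2.\tag{2.4}$$
By [PS, (5.5)–(5.6)], $Q$ is, up to a fixed factor, the operator $Q_z$ of [D] and [PS].

An integration by parts shows that the matrix
$$\widehat T\phi=\int(\phi z+\phi^iz_i)z^*=\int(\phi-\Delta\phi)zz^*$$
is Hermitian. Since $\int vz^*=AM-\widehat Tf$, we obtain
$$QA=\tfrac12(AM+MA)-\widehat Tf,\qquad\int vz^*=QA+\tfrac12[A,E].\tag{2.5}$$
The first formula also shows that $2QA$ is the derivative of $E$ along the path $e^{tA}z$. The quantity to be estimated is
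$$\Lambda_p(z)=\sup\big\{\|A\|_p/\|QA\|_p\ :\ A=A^*\ne0,\ \mathrm{tr}A=0\big\}.$$

## §3. The basic estimates

In this section $z\in\mathcal B_k(R,R)$.

**Lemma 1.** *Let $\sigma$ be a holomorphic section of $L^{kl}\otimes K_X^{l'}\otimes\mathcal H$, where $\mathcal H$ is any Hermitian vector space. Then $|\nabla^j\sigma(x)|\le C_{j,l,l'}\|\sigma\|_{L^2(B(x,1))}$.*

*Proof.* Dilate the charts of a fixed finite atlas by $\sqrt k$. On a coordinate ball of fixed radius about $x$, the form $\tilde\omega$ has a bounded potential. So $L^k$ has a holomorphic frame there whose length lies between two constants. In this frame $z$ is a holomorphic map with length bounded above and below. Cauchy's estimates then bound all derivatives of $z$, of the metric on $L^k$, and of $g$ on a smaller ball. Now apply Cauchy's estimates to $\sigma$. ∎

In particular,
$$|\nabla^jz|\le C_j,\qquad\|f\|_{C^j}\le C_j\|A\|_\infty.\tag{3.1}$$
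The section $\Xi=z\wedge z_1\wedge\dots\wedge z_n\otimes dw^1\wedge\dots\wedge dw^n$ is holomorphic of length one. We have $|v|=|\Xi\wedge Az|$ and $f_{\bar i\bar j}=\langle\Xi\wedge Az,\Xi\wedge z_{ij}\rangle$. Lemma 1 therefore gives, for $p\ge2$,
$$|v(x)|+|\nabla^j\mathcal Df(x)|\le C_j\|v\|_{L^2(B(x,1))},\qquad\|\mathcal Df\|_{L^2}+\|v\|_{L^p}\le Cq(A)^{1/2}.\tag{3.2}$$
Since $\frac12\le M\le2$, Lemma 1 also gives, for $a\in\mathbf C^{N+1}$,
$$\int|\langle z,a\rangle|^2+|\langle\nabla z,a\rangle|^2\le C|a|^2.\tag{3.3}$$
Hence, for functions $\phi$, vector fields $W$ and sections $u$ of $L^k\otimes\mathbf C^{N+1}$,
$$\Big\|\int\phi zz^*\Big\|_p\le C\|\phi\|_{L^p},\qquad\Big\|\int W^iz_iz^*\Big\|_p\le C\|W\|_{L^p},\qquad\Big\|\int uz^*\Big\|_2\le C\|u\|_{L^2}.\tag{3.4}$$
The first two bounds are trivial for $p=1$, follow from (3.3) for $p=\infty$, and hold for all $p$ by interpolation.

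We have $\|AM+MA\|_p\ge\|A\|_p$, and Schatten norms decrease with $p$. So (2.5) yields
$$\|A\|_p\le C\big(\|QA\|_p+\|f\|_{L^p}+\|df\|_{L^{p_1}}\big),\qquad 1\le p_1\le p.\tag{3.5}$$
Taylor's formula along geodesics gives
$$\|df\|_{L^\infty}\le C\big(t\|\nabla^2f\|_{L^\infty}+t^{-1}\|f\|_{L^\infty}\big),\qquad t>0.\tag{3.6}$$
Taking $t$ small and using (3.1) and (3.5), we get
$$\|A\|_\infty\le C\big(\|QA\|_\infty+\|f\|_{L^\infty}\big).\tag{3.7}$$

The next lemma is a uniform version of the Lemma in [PS, §5]. We write $\nabla^0$ for the connection of $\omega_0$, and $\phi_X$ for the mean value of $\phi$.

**Lemma 2.** *For a real function $\phi$ and $W=\phi^i\partial_i$,*
$$\|\nabla^0W\|_{L^2}+k^{-1/2}\|W\|_{L^2}+k^{-1}\|\phi-\phi_X\|_{L^2}\le C\|\mathcal D\phi\|_{L^2}.\tag{3.8}$$
*Each of the following is also at most $C\|\mathcal D\phi\|_{L^2}$:*
$$k^{-1/2}\|\phi-\phi_X\|_{L^\infty}\ \ (n=1),\qquad\|d\phi\|_{L^{2n/(n-1)}}\ \ (n\ge2),\qquad\|\phi-\phi_X\|_{L^{2n/(n-2)}}\ \ (n\ge3).\tag{3.9}$$

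*Proof.* Work on $(X,\omega_0)$. The metric $\omega=\tilde\omega/k$ is cohomologous and uniformly equivalent to $\omega_0$. By ellipticity, $W=W'+\theta$ with $\theta$ holomorphic and $\|W'\|_{W^{1,2}}\le C\|\bar\partial W\|_{L^2}$.

Let $\Pi$ be the harmonic projection on $(0,1)$-forms. The forms $\iota_W\omega$ and $\iota_\theta(\omega-\omega_0)$ are $\bar\partial$-exact, so $\Pi(\iota_\theta\omega_0)=-\Pi(\iota_{W'}\omega)$. By [D, Lemma 12], a holomorphic vector field $\theta$ lifts to $L$ exactly when $\iota_\theta\omega_0$ is $\bar\partial$-exact. So $\theta\mapsto\Pi(\iota_\theta\omega_0)$ is injective, and $\|\theta\|_{W^{1,2}}\le C\|W'\|_{L^2}$.

Thus $\|W\|_{W^{1,2}}\le C\|\bar\partial W\|_{L^2}$. Since $|d\phi|$ is comparable to $|W|$, the lemma follows from the Poincaré and Sobolev inequalities after scaling. ∎

Let $\mathrm{tr}A=0$. Then
$$\tfrac12\|A\|_2^2\le\mathrm{tr}(A^2M)=\int f^2+|\bar\partial f|^2+|v|^2\le Ck^2q(A)+\frac{\mathrm{tr}(AE)^2}{\mathrm{Vol}(X)},$$
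and the last term is at most $\|A\|_2^2/50$. This recovers the Phong–Sturm inequality
$$\|A\|_2\le Ck\,q(A)^{1/2}.\tag{3.10}$$
Now use $q(A)\le\|A\|_2\|QA\|_2$, $|f_X|\le Ck^{-n/2}\|A\|_2$ and Hölder's inequality. For $p\ge2$ they give
$$q(A)^{1/2}\le Ck^{1+n/2-n/p}\|QA\|_p,\qquad\|f_X\|_{L^p}\le Ck^2\|QA\|_p.\tag{3.11}$$

## §4. Upper bounds for the inverse

In the present notation, the earlier results read as follows.

**Theorem.** (Phong–Sturm [PS]) *There is $\epsilon>0$ such that every basis of $R$-bounded geometry with $\|E\|_\infty<\epsilon$ satisfies $\Lambda_2\le Ck^2$.*

**Theorem.** (Fine [F, Theorem 3 and Corollary 6]) *For the $L^2$-orthonormal bases of a fixed positively curved metric on $L$, the least eigenvalue of $Q$ on trace-free matrices is asymptotic to a positive multiple of $k^{-2}$. In particular, $\Lambda_p\ge ck^2$ for all $p$.*

We shall prove:

**Theorem 1.** *Let $1\le p\le\infty$ and $1/k\le\eta\le R$. Every $z\in\mathcal B_k(R,\eta)$ satisfies*
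$$\Lambda_p(z)\le Ck^2(k\eta)^{\alpha_p}.$$
*In particular, $\Lambda_\infty\le Ck^{\max(2,\,1+n/2)}$ under the hypotheses of Phong and Sturm.*

The proof rests on two propositions.

**Proposition 1.** *If $n=2$ and $z\in\mathcal B_k(R,R)$, then $\Lambda_\infty(z)\le Ck^2$.*

**Proposition 2.** *If $n\ge3$ and $z\in\mathcal B_k(R,\eta)$, then every Hermitian $A$ satisfies*
$$\|\nabla^2f\|_{L^\infty}\le C\big(\eta\|A\|_\infty+\eta^{-1}\|QA\|_\infty\big).$$

*Proof of Theorem 1.* Let $\mathrm{tr}A=0$, and take first $p=\infty$. If $n=1$, then (3.2), (3.9) and (3.11) give $\|f\|_{L^\infty}\le Ck^2\|QA\|_\infty$, and (3.7) applies. The case $n=2$ is Proposition 1.

Let $n\ge3$, and put $\ell=\eta^{-1/2}\le\sqrt k$ and $p_*=2n/(n-2)$. Proposition 2 and (3.6) give
$$\|df\|_{L^\infty}\le C\ell^{-1}\big(\|A\|_\infty+k^2\|QA\|_\infty\big).$$
Compare $f(x)$ with its mean over $B(x,\delta\ell)$, where $0<\delta<1$:
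$$|f(x)-f_X|\le C\delta\big(\|A\|_\infty+k^2\|QA\|_\infty\big)+C(\delta\ell)^{2-n}\|f-f_X\|_{L^{p_*}}.$$
By (3.2), (3.9) and (3.11), the last norm is at most $Ck^{1+n/2}\|QA\|_\infty$, and $|f_X|\le Ck^2\|QA\|_\infty$. Insert this in (3.7) and fix $\delta$ small. We obtain
$$\Lambda_\infty\le C\big(k^2+\ell^{2-n}k^{1+n/2}\big)\le Ck^2(k\eta)^{n/2-1}.$$

Next, still for $n\ge3$, apply (3.5) with $p=p_*$ and $p_1=2n/(n-1)$. With (3.9) and (3.11) it gives
$$\|A\|_{p_*}\le C\big(k^2\|QA\|_{p_*}+q(A)^{1/2}\big)\le Ck^2\|QA\|_{p_*}.$$

Finally, compose $Q^{-1}$ with the projection onto trace-free matrices and extend it complex linearly. The result is self-adjoint, and its norm on each Schatten class is within a factor $4$ of $\Lambda_p$. The remaining values of $p$ follow by duality and the Riesz–Thorin theorem for Schatten classes. ∎

## §5. Complex surfaces

We prove Proposition 1. Let $\mathrm{tr}A=0$. After a change of sign, $\lambda=\|A\|_\infty>0$ is the largest eigenvalue of $A$. We shall test $QA$ against the resolvent of $A$. For $t>\lambda$ put $G=t-A$ and
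$$a=f_G,\qquad b=f_{G^{-1}},\qquad\rho=\sqrt{ab},\qquad u=\tfrac12\log(a/b).$$
The holomorphic section $\sigma=G^{1/2}z\wedge G^{-1/2}z$ has length $\psi=\sqrt{ab-1}$. Put
$$Y=Y(t)=\|\psi\|_{L^4},\qquad\psi^*(x)=\|\psi\|_{L^4(B(x,1))}.$$
Then $\|\psi^*\|_{L^4}\le CY$ and, by Lemma 1, $|\sigma|+|\nabla\sigma|+|\nabla^2\sigma|\le C\psi^*\le CY$.

We claim that there is a constant $Y_0>0$ such that
$$Y\le Y_0\quad\Longrightarrow\quad Y^2\le C\|QA\|_\infty\,\mathrm{tr}\,G^{-1}\quad\text{and}\quad\mathrm{tr}\,G^{-1}\le Ck^2/t.\tag{5.1}$$

The proposition follows from this. Indeed, suppose that $\lambda>C'k^2\|QA\|_\infty$ with $C'$ large. Then (5.1) shows that $Y\le Y_0$ implies $Y\le Y_0/2$. As $Y(t)$ is continuous and tends to $0$ at infinity, $Y\le Y_0$ for all $t>\lambda$. So $\mathrm{tr}(t-A)^{-1}$ stays bounded as $t\downarrow\lambda$, which is absurd.

To prove (5.1), take $Y_0$ so small that $\psi,\psi^*\le\frac12$. Since $QG=-QA$, (2.4) gives
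$$\mathrm{tr}(G^{-1}QA)=\int I,\qquad I=ab-1+\mathrm{Re}\langle\bar\partial a,\bar\partial b\rangle.\tag{5.2}$$
Fix a point $x$ and a unitary frame at $x$. Define commuting Hermitian matrices $K,S$ by $K\pm S=(e^{-u(x)}G)^{\pm1/2}$. Then
$$K^2=1+S^2,\qquad(e^{-u(x)}G)^{\pm1}=1+2S^2\pm2KS,\qquad\sigma=2Sz\wedge Kz.$$
The computations that follow are made at $x$. There $\rho=1+2|Sz|^2$, so $\psi^2=4|Sz|^2+4|Sz|^4$ and $2|Sz|\le\psi\le3|Sz|$.

For any vector $\xi$ we have $\langle S\xi,Kz\rangle=\langle K\xi,Sz\rangle$. Since $|Kz|\ge1$,
$$|S\xi|\le|S\xi\wedge Kz|+|K\xi||Sz|\le|S\xi\wedge Kz+Sz\wedge K\xi|+2|K\xi||Sz|.$$
As $|K\xi|\le|\xi|+|S\xi|$ and $|Sz|\le\frac14$, it follows that
$$\tfrac12|S\xi|\le|S\xi\wedge Kz+Sz\wedge K\xi|+\psi|\xi|.$$
For $\xi=z_i$ the sum of wedge products is $\frac12\nabla_i\sigma$. For $\xi=z_{ij}$ it is $\frac12\nabla_j\nabla_i\sigma-Sz_i\wedge Kz_j-Sz_j\wedge Kz_i$. Therefore
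$$|Sz_i|+|Sz_{ij}|\le C\psi^*.\tag{5.3}$$

By (2.3),
$$\frac{a_{\bar i}}a=\frac2\rho\big(\langle Sz,Sz_i\rangle+\langle Sz,Kz_i\rangle\big),\qquad\frac{b_{\bar i}}b=\frac2\rho\big(\langle Sz,Sz_i\rangle-\langle Sz,Kz_i\rangle\big).\tag{5.4}$$
The same formulas hold for $a_{\bar i\bar j}/a$ and $b_{\bar i\bar j}/b$, with $z_{ij}$ in place of $z_i$.

Write $Sz=K\tau+\nu$, with $\tau$ in the span of the $z_i$ and $\nu$ orthogonal to the $Kz_i$. By (5.3), the restriction of $K$ to that span has squared norm at most $1+C\psi^{*2}$. So (5.4) gives
$$I\ge4|Sz|^2-4\sum_i|\langle K\tau,Kz_i\rangle|^2\ge4|\nu|^2-C\psi^{*4}.\tag{5.5}$$

Also $u_{\bar i}=2\langle Sz,Kz_i\rangle/\rho$. Hence $|\bar\partial u|\le C\psi$, and $|K\tau|^2=\langle Sz,K\tau\rangle\le|\tau||\bar\partial u|\le|K\tau||\bar\partial u|$. Thus
$$\psi\le3\big(|\nu|+|\bar\partial u|\big).\tag{5.6}$$
Finally, $u_{\bar i\bar j}=2\langle Sz,Kz_{ij}\rangle/\rho+O(\psi^2)$. By (2.1), $\langle K\tau,Kz_{ij}\rangle=\langle S\tau,Sz_{ij}\rangle$, so
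$$|\mathcal Du|\le C\big(|\nu|+\psi^{*2}\big).\tag{5.7}$$

We now integrate, using the hypothesis $n=2$. By (3.9) and (5.7), $\|du\|_{L^4}\le C(\|\nu\|_{L^2}+Y^2)$. Since $|\nu|\le CY$ everywhere, (5.6) yields
$$Y\le C\big(Y^{1/2}\|\nu\|_{L^2}^{1/2}+\|\nu\|_{L^2}+Y^2\big).$$
So $Y\le C\|\nu\|_{L^2}$ if $Y_0$ is small. By (5.2) and (5.5),
$$4\|\nu\|_{L^2}^2\le\|QA\|_\infty\,\mathrm{tr}\,G^{-1}+CY^4.$$
For $Y_0$ small this proves the first inequality in (5.1).

For the second, note that $\|du\|_{L^4}\le CY\le C$, and that this norm is scale invariant in real dimension four. Trudinger's inequality [Tr] on $(X,\omega_0)$ gives $\int e^{|u-u_X|}\le Ck^2$. Since $a\le2e^u$ and $b\le2e^{-u}$,
$$\tfrac14(N+1)\,t\;\mathrm{tr}\,G^{-1}\le\mathrm{tr}(GM)\,\mathrm{tr}(G^{-1}M)=\int a\int b\le Ck^4.$$
As $N+1\ge ck^2$, this completes the proof of (5.1). ∎

## §6. The Hessian estimate

We prove Proposition 2. By (3.1), we may assume that $\eta$ is smaller than any given constant. Put
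$$\ell=\eta^{-1/2},\qquad\mu=\|\nabla^2f\|_{L^\infty},\qquad\epsilon=\|QA\|_\infty+\eta\|A\|_\infty.$$
We use holomorphic normal coordinates $w$ for $\omega_0$, dilated by $\sqrt k$. They are defined for $|w|\le c\sqrt k$, and (2.2) gives
$$|g_{i\bar j}-\delta_{ij}|\le C\eta(1+|w|)^2,\qquad|\partial g|\le C\eta(1+|w|),\qquad|\partial^jg|\le C\eta\quad(2\le j\le4).\tag{6.1}$$
Here $\partial^j$ denotes coordinate derivatives of order $j$. In particular, the curvature $Rm$ of $g$ and its covariant derivative are $O(\eta)$. Also $\|M-1\|_\infty\le C\eta$. The flat versions of $\Delta$ and $\mathcal D$ are written $\Delta_0$ and $\mathcal D_0$.

*Step 1: the Hodge decomposition of $v$.* By the Bochner–Kodaira formula, the $\bar\partial$-Laplacian on $L^k$-valued $(0,1)$-forms satisfies $\Box\ge\frac12$. So
$$v=Gz+\bar\partial^*u,\qquad u=\Box^{-1}\bar\partial v,\qquad G=\big(QA+\tfrac12[A,E]\big)M^{-1},\tag{6.2}$$
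where we have used (2.5). Since $[A,E]$ is skew-Hermitian,
$$\|G\|_\infty\le C\epsilon,\qquad\|G+G^*\|_\infty\le C\big(\|QA\|_\infty+\eta^2\|A\|_\infty\big).\tag{6.3}$$

Let $a\in\mathbf C^{N+1}$ be a unit vector. By (2.3) and (3.3), the form $\langle\bar\partial v,a\rangle$ is bounded by $C\mu$ in both $L^2$ and $L^\infty$. Hence $\|\langle u,a\rangle\|_{L^2}\le C\mu$, and interior elliptic estimates give $\|\langle u,a\rangle\|_{C^1}\le C\mu$. Taking the supremum over $a$ at each point, we get
$$|u|+|\nabla u|\le C\mu,\qquad|v|\le C(\mu+\epsilon).\tag{6.4}$$

Each component of $\nabla^3f$ has two indices of the same type. Up to a term $Rm*df$, it is therefore a component of $\nabla\mathcal Df$ or of its conjugate. So (3.1), (3.2) and (6.4) give
$$|\nabla^3f|+|\nabla^4f|\le C(\mu+\epsilon).\tag{6.5}$$

*Step 2: third derivatives.* We claim that for every $\delta>0$,
$$\|\nabla^3f\|_{L^\infty}\le\delta\mu+C_\delta\epsilon.\tag{6.6}$$
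If not, there is a sequence of data $(k,\eta,z,A)$ with $\|\nabla^3f\|_{L^\infty}=1$, $\mu\le1/\delta$ and $\epsilon\to0$. By (3.1), $\|A\|_\infty\ge c$, so $\eta\to0$. By (3.6),
$$\eta^{1/2}\|df\|_{L^\infty}\le C(\eta\|A\|_\infty\mu)^{1/2}\to0.\tag{6.7}$$
Center the coordinates at a maximum of $|\nabla^3f|$, and subtract from $f$ its Taylor polynomial of degree one. By (6.1), (6.5) and (6.7), the resulting functions have bounded coordinate Hessians on $|w|\le c\ell$. A subsequence converges in $C^3_{loc}(\mathbf C^n)$ to a function $F$ with bounded Hessian and $\partial^3F(0)\ne0$.

Fix $x\in\mathbf C^n$. For the rest of this step, constants may depend on $x$ and $\delta$. Put
$$\kappa=|\langle z(\cdot),z(x)\rangle|,\qquad\Psi=f(x)-f+\Delta f.$$
We have $\int\kappa^2=\langle Mz,z\rangle(x)=1+O(\eta)$. Pairing the first formula in (2.5) with $z(x)$ on both sides gives
$$\int\Psi\kappa^2=O(\epsilon).\tag{6.8}$$

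Let $\gamma=e^{-|w-x|^2/2}$ for $|w-x|\le\ell^{1/2}$, and $\gamma=0$ elsewhere. The function $\kappa\le1$ is the length of a holomorphic section of $L^k$, and $\kappa(x)=1$. By (6.1), for each $s\le\ell^{1/2}$ the function
$$\log\kappa^2+\big(1+C\eta(1+s)^2\big)|w-x|^2$$
is plurisubharmonic on $|w-x|\le s$. By the mean value inequality and Jensen's inequality, the mean of $\kappa$ over the sphere $|w-x|=s$ is at least $e^{-s^2/2}(1-C\eta(1+s)^4)$.

Now $dV$ is $\pi^{-n}(1+O(\eta(1+|w|)^2))$ times Lebesgue measure. Hence $\int\kappa\gamma\ge1-C\eta$ and $\int\gamma^2=1+O(\eta)$, so that
$$\int(\kappa-\gamma)^2\le C\eta.$$
Writing $\kappa^2-\gamma^2=2\gamma(\kappa-\gamma)+(\kappa-\gamma)^2$, we deduce from (6.7) that
$$\Big|\int\Psi(\kappa^2-\gamma^2)\Big|\le C\eta^{1/2}\big(\|df\|_{L^\infty}+\mu\big)+C\eta\|A\|_\infty\to0.$$

So $\int\Psi\gamma^2\to0$ by (6.8). In this integral we may replace $\Delta$ and $dV$ by their flat versions, at a cost $O(\eta(\|df\|_{L^\infty}+1))$, which tends to $0$. The Taylor polynomial then contributes nothing, by symmetry. By dominated convergence,
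$$F=\pi^{-n}e^{-|w|^2}*(F-\Delta_0F).$$
Thus the Fourier transform of $F$ is annihilated by $1-(1+s)e^{-s}$, where $s=|\xi|^2/4$. This multiplier vanishes only at $\xi=0$, so $F$ is a polynomial. Its Hessian is bounded, so $\partial^3F=0$. This contradiction proves (6.6).

*Step 3: a weak equation for $f$.* For a smooth real function $\phi$, put
$$y=\phi z+\phi^iz_i+\tfrac12\phi^{ij}z_{ij},\qquad\phi^{ij}=\nabla^i\nabla^j\phi.$$
By (2.3), $\langle v,y\rangle=\frac12\langle\mathcal Df,\mathcal D\phi\rangle$. We have $\nabla_{\bar l}z_{ij}=-g_{i\bar l}z_j-g_{j\bar l}z_i+Rm*\nabla z$. So the leading terms of $\bar\partial y$ cancel, leaving
$$|\bar\partial y|\le C\big(|\nabla^3\phi|+\eta|\nabla^2\phi|\big).$$
An integration by parts gives $\int yz^*=\widehat T\phi-\frac12\int(\nabla_i\phi^{ij})z_jz^*$. The last matrix has trace norm at most $C\int|\nabla^3\phi|$.

Now pair (6.2) with $y$. Use (3.4), (6.3), (6.4) and the fact that $\widehat T\phi$ is Hermitian. The result is
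$$\Big|\mathrm{Re}\int\langle\mathcal Df,\mathcal D\phi\rangle\Big|\le C\big(\|QA\|_\infty+\eta^2\|A\|_\infty\big)\int\big(|\phi|+|d\phi|\big)+C(\mu+\epsilon)\int\big(|\nabla^3\phi|+\eta|\nabla^2\phi|\big).\tag{6.9}$$

*Step 4: the test function.* Center the coordinates at an arbitrary point. Let $\lambda$ be a large constant and put $\rho=\ell/\lambda$. We may assume that $\rho\ge2\lambda$. Let $\Gamma=\mathrm{const}\cdot|w|^{4-2n}$ be the fundamental solution of $\Delta_0^2$. Let $\theta_\lambda$ be a standard mollifier supported in $|w|\le\lambda$. Let $\chi$ be a cut-off function equal to $1$ on $|w|\le1$ and supported in $|w|<2$. For real coordinate derivatives $\partial_a,\partial_b$, put
$$\phi=\chi(w/\rho)\,\partial_a\partial_b(\theta_\lambda*\Gamma).$$
Then $|\partial^j\phi|\le C_j(\lambda+|w|)^{2-2n-j}$, with $C_j$ independent of $\lambda$. Hence
$$\int|\phi|\le C\rho^2,\qquad\int\big(|d\phi|+(1+|w|)|\partial^2\phi|\big)\le C\rho,\qquad\int|\partial^3\phi|\le C/\lambda.$$
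By (6.1), the last integral in (6.9) is at most $C/\lambda$. So the right side of (6.9) is at most
$$C\mu/\lambda+C\epsilon',\qquad\text{where}\quad\epsilon'=\eta\|A\|_\infty+\eta^{-1}\|QA\|_\infty\ge\epsilon.$$

By (3.6), $|df|\le C\ell(\mu+\epsilon)$. Together with (6.1), this shows that replacing the metric by the flat one on the left of (6.9) causes an error of at most
$$C(\mu+\epsilon)\,\ell^{-1}\int\big(|d\phi|+(1+|w|)|\partial^2\phi|\big)\le C(\mu+\epsilon)/\lambda.$$
The difference $\Delta_0^2\phi-\partial_a\partial_b\theta_\lambda$ is $O(\rho^{-2-2n})$ and is supported in $|w|\le2\rho$. So, with respect to Lebesgue measure,
$$\int\langle\mathcal D_0f,\mathcal D_0\phi\rangle=\int f\,\Delta_0^2\phi=(\theta_\lambda*\partial_a\partial_bf)(0)+O\big(\lambda^2\eta\|A\|_\infty\big).$$
Finally, (6.1) and (6.6) with $\delta=\lambda^{-2}$ give
$$\big|\partial_a\partial_bf(0)-(\theta_\lambda*\partial_a\partial_bf)(0)\big|\le C\mu/\lambda+C_\lambda\epsilon.$$
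Altogether $|\nabla^2f(0)|\le C\mu/\lambda+C_\lambda\epsilon'$. The center was arbitrary, so choosing $\lambda$ large gives $\mu\le C\epsilon'$. ∎

## §7. Lower bounds for the inverse

**Theorem 2.** *There is a constant $C_0$ with the following property. For all large $k$, all $\eta\in[C_0/k,R]$ and all $p\in[1,\infty]$, there is a basis $z'\in\mathcal B_k(R,\eta)$ with*
$$\Lambda_p(z')\ge ck^2(k\eta)^{\alpha_p}.$$
*In particular, if $n\ge3$, then for every $R>1$ and $\epsilon>0$ there are bases of $R$-bounded geometry with $\|E\|_\infty<\epsilon$ and $\Lambda_\infty\ge c_\epsilon k^{1+n/2}$.*

*Proof.* Let $h$ be a metric on $L$ with curvature $\omega_0$. In this section $z$ is an orthonormal basis for the $L^2$ product defined by $h^k$ and $\tilde\omega_0^n/n!$, and $f,v,q,M$ refer to $z$.

We use two known facts. First, $\sum|s_\alpha|^2_{h^k}=1+O(1/k)$ in every $C^j(\omega_0)$ norm ([T], [C], [Ze]). Consequently
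$$\|M-1\|_\infty\le C/k,\qquad\|\tilde\omega-\tilde\omega_0\|_{C^r(\tilde\omega_0)}\le C/k^2.$$
Second, the Bergman kernel decays exponentially [MM, Theorem 0.1]. In terms of the distance $d$ of $g$,
$$|\langle z(x),z(y)\rangle|\le Ce^{-c\,d(x,y)}.\tag{7.1}$$

By the first fact, $z\in\mathcal B_k(R,\eta)$ if $C_0$ is large. So Fine's theorem settles the case $\alpha_p=0$, and also the case where $k\eta$ is below any given constant. We may thus assume that $n\ge3$, that $\alpha_p>0$, and that $k\eta$ is large.

Fix a holomorphic chart and dilate it by $\sqrt k$. It contains, together with its double, a cube $\Omega=\{|y|_\infty\le c_1\sqrt k\}$. We use real coordinates $y=(y_1,y')\in\mathbf R\times\mathbf R^{2n-1}$. For $x\in\Omega$ let $\zeta_x\in\mathbf C^{N+1}$ be a unit vector representing $z(x)$. By (7.1) we can fix a large constant $K$ with the following property: for every $K/2$-separated set $\Sigma\subset\Omega$, the Gram matrix of $(\zeta_x)_{x\in\Sigma}$ lies between $\frac12$ and $2$, and the balls $B(x,1)$ are disjoint.

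The first step is to join pairs of distant points by "springs".

**Lemma 3.** *Let $\Sigma\subset\Omega$ be $K/2$-separated, with an involution $x\mapsto\hat x$ such that $|x-\hat x|\ge k^{1/4}$. Suppose that $0<\beta_x=\beta_{\hat x}\le\min(\eta,1)/100$ and $\sum\beta_x^{2n}\le1$. Then there is a basis $z'\in\mathcal B_k(R,\eta)$ whose quadratic form $q'$ satisfies*
$$C^{-1}q'(A)\le q(A)+\sum_{x\in\Sigma}\beta_x^2|f(x)-f(\hat x)|^2\le Cq'(A)\tag{7.2}$$
*for all Hermitian $A$.*

*Proof.* The matrix $B=\sum\beta_x\zeta_x\zeta_{\hat x}^*$ is Hermitian, and $\|B\|_\infty\le\min(\eta,1)/50$. Put $S=(1+B)^{1/2}$ and $z'=Sz$.

By (7.1) and Lemma 1, every $C^j$ norm of $f_B=|Sz|^2-1$ decays faster than any power of $k$. The same then holds for $\tilde\omega'-\tilde\omega$. It follows that
$$M'=SMS+O(1/k)=1+B+O(1/k)$$
in the operator norm. Hence $z'\in\mathcal B_k(R,\eta)$.

To prove (7.2) we may assume that $\mathrm{tr}A=0$. The length of $v_A$ is the distance from $Az$ to the span of $z,z_1,\dots,z_n$. The length of $v'_A$ is comparable to the distance from $S^{-1}ASz$ to the same space. The power series of $S$ gives $\|S^{-1}AS-A\|_2\le C\|[B,A]\|_2$. Hence
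$$q'(A)\le Cq(A)+C\|[B,A]\|_2^2,\qquad q(A)\le Cq'(A)+C\|[B,A]\|_2^2.$$
Now apply (2.5), (3.4) and (3.10) to $z'$. They give
$$\|[B,A]\|_2\le\|[E',A]\|_2+Ck^{-1}\|A\|_2\le Cq'(A)^{1/2}.$$
So $q'(A)$ is comparable to $q(A)+\|[B,A]\|_2^2$.

Write $A\zeta_x=f(x)\zeta_x+u_x$. Then
$$[B,A]=\sum\beta_x\big(f(\hat x)-f(x)\big)\zeta_x\zeta_{\hat x}^*+\sum\beta_x\big(\zeta_xu_{\hat x}^*-u_x\zeta_{\hat x}^*\big).$$
By the choice of $K$, the squared Hilbert–Schmidt norm of the first sum is comparable to the sum in (7.2). That of the second is at most $C\sum\beta_x^2|u_x|^2$.

Here $|u_x|$ is the length at $x$ of the holomorphic section $Az\wedge z$, and $|Az\wedge z|^2=|\bar\partial f|^2+|v|^2$. Hölder's inequality, Lemma 1, (3.2) and (3.9) give
$$\sum\beta_x^2|u_x|^2\le C\Big(\sum\beta_x^{2n}\Big)^{1/n}\|Az\wedge z\|^2_{L^{2n/(n-1)}}\le Cq(A).$$
This proves (7.2). ∎

We also need to control the coordinate Hessian of $f$. Put $H(y)=\sup\{|\partial^2f(w)|:|w-y|_\infty\le3K\}$. Then
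$$\int_\Omega H^2\le Cq(A).\tag{7.3}$$
To see this, let $W=f^i\partial_i$. Since $|\partial g|\le Ck^{-1/2}$, we have $|\partial^2f|\le C(|\partial W|+k^{-1/2}|W|)$. By interior estimates for the equation $\bar\partial W=\mathcal Df$ and by (3.2), $H(y)$ is bounded by a constant times the $L^2$ norm of $|\partial W|+k^{-1/2}|W|+|v|$ on a ball of fixed radius about $y$. Now (7.3) follows from (3.8).

*The configuration.* We use the springs to link a chain of cubes of increasing size. They will force the slope of $f$ in the smallest cube to be a large multiple of its slope in the largest.

Let $\delta>0$ be a small constant, to be fixed at the end. Constants without the subscript $\delta$ do not depend on it. Let $\ell_0$ be the least multiple of $K$ with $\delta\ell_0\ge\max(K,\delta^{-1},10\eta^{-1/2})$, so that $\ell_0\le C_\delta\eta^{-1/2}$. Put $\ell_i=2^i\ell_0$, and let $J$ be the largest integer with $\ell_J\le c_1\sqrt k/100$. As $k\eta$ is large, $J\ge1$. For $0\le i\le J$ set
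$$e_i=2^{-\min(i,J-i)/8},\qquad t_i=\delta e_i^2\ell_i,\qquad\sigma_i=e_i^{1/2}\ell_i^{1-n}.$$
The $t_i$ increase, and $t_i\ge2^{3i/4}t_0$. The ratios $\lambda_i=\sigma_i/\sigma_{i+1}$ lie in $[2,2^n]$. Moreover,
$$e_0=e_J=1,\qquad\sum e_i^{1/2}\le C,\qquad\frac{t_i}{\sigma_i^2\ell_i^{2n-1}}=\delta e_i.\tag{7.4}$$

Let $\mathbf e$ be the first basis vector of $\mathbf R^{2n-1}$, and put $o_i=(20\ell_i+ik^{1/4})\mathbf e$. The cubes $|y-(0,o_i)|_\infty\le4\ell_i$ lie in $\Omega$, at mutual distances at least $k^{1/4}$.

For $0\le i<J$, $t\in K\mathbf Z\cap[t_i,2t_i]$ and $\xi\in(K\mathbf Z\cap[0,\ell_i))^{2n-1}$, pair the points
$$x=(\pm t,\ o_i+\xi),\qquad\hat x=\big(\pm\lambda_it,\ o_{i+1}+2\xi+\tfrac K2\mathbf e\big),\tag{7.5}$$
and give them the weight $\beta_x=t_i^{-2}$. These points form a $K/2$-separated set. The number of pairs with index $i$ is comparable to $t_i\ell_i^{2n-1}$. Since $\ell_i/t_i\le2^{i/4}/\delta$,
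$$\sum\beta_x^{2n}\le C\sum_it_i^{-2n}(\ell_i/t_i)^{2n-1}\le C\delta(\delta t_0)^{-2n}\le C\delta.$$
So Lemma 3 applies for small $\delta$. Let $z'$ be the basis it provides, and $Q'$ the corresponding operator.

*The slopes are linked.* Let $P_i=o_i+[0,\ell_i)^{2n-1}$. Write $\mathrm{av}$ for an average, and define
$$m_i(f)=\sigma_i^{-1}\mathop{\rm av}_{y'\in P_i}\partial_1f(0,y'),\qquad d_tf(y')=\frac{f(t,y')-f(-t,y')}{2t}.$$
If $1\le t\le2^{n+1}t_i$ and $|y''-y'|_\infty\le2K$, then
$$|d_tf(y'')-\partial_1f(0,y')|\le C\int_{|s|\le2^{n+1}t_i}H(s,y')\,ds.$$
Let $y''$ depend on $y'$ in any measurable way, and average over $P_i$. The Cauchy–Schwarz inequality, (7.3) and (7.4) give
$$\Big|\sigma_i^{-1}\mathop{\rm av}_{y'\in P_i}d_tf(y'')-m_i(f)\Big|\le C(\delta e_i)^{1/2}q(A)^{1/2}.\tag{7.6}$$

Apply this to the two lattices in (7.5), whose cells tile $P_i$ and $P_{i+1}$. Since $\lambda_i\sigma_{i+1}=\sigma_i$, the difference $m_i(f)-m_{i+1}(f)$ equals the average of $\pm(f(x)-f(\hat x))/(t\sigma_i)$ over the pairs of index $i$, up to an error $O((\delta e_i)^{1/2}q(A)^{1/2})$. By Cauchy–Schwarz, (7.2) and (7.4), this average is at most
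$$C(t_i\sigma_i)^{-1}\,t_i^2\,(t_i\ell_i^{2n-1})^{-1/2}q'(A)^{1/2}=C(\delta e_i)^{1/2}q'(A)^{1/2}.$$
Summing over $i$, we get
$$|m_0(f)-m_J(f)|\le C\delta^{1/2}q'(A)^{1/2}.\tag{7.7}$$

For $i=0$ and $i=J$, define a function $\varphi_i$ and a matrix $U_i$ by
$$\int\varphi_i\phi=\sigma_i^{-1}\mathop{\rm av}_{t\in[t_i,2t_i]}\ \mathop{\rm av}_{y'\in P_i}d_t\phi(y')\quad\text{for all }\phi,\qquad U_i=\int\varphi_izz^*.$$
The matrix $U_i$ is Hermitian and trace-free, and $\mathrm{tr}(AU_i)=\int\varphi_if$. We have $|\varphi_i|\le C_\delta\ell_i^{-n-2}$, and the support of $\varphi_i$ has volume at most $C\ell_i^{2n}$. So (3.4) gives, for $1\le s\le\infty$,
$$\|U_i\|_s\le C\|\varphi_i\|_{L^s}\le C_\delta\,\ell_i^{-n-2+2n/s}.\tag{7.8}$$
On trace-free Hermitian matrices consider the Euclidean norm
$$|U|_*=\mathrm{tr}(UQ'^{-1}U)^{1/2}=\sup_{q'(A)\le1}\mathrm{tr}(AU).$$
Then (7.6) and (7.7) say that
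$$|U_0-U_J|_*\le C\delta^{1/2}.\tag{7.9}$$

*A matrix of bounded energy.* We show next that $|U_J|_*\ge c$, with $c$ independent of $\delta$. Let $\chi$ be a cut-off function equal to $1$ on $|y|_\infty\le3$ and supported in $|y|_\infty<4$. Put
$$\phi=\sum_i\sigma_iy_1\,\chi\big((y-(0,o_i))/\ell_i\big),\qquad A_0=\widehat T\phi,\qquad f_0=f_{A_0}.$$
The function $\phi$ is linear near each point of $\Sigma$. It satisfies $\phi(x)=\phi(\hat x)$ and $\int\varphi_J\phi=1$. Also
$$\|\mathcal D\phi\|_{L^2}^2+k^{-1}\|d\phi\|_{L^2}^2+k^{-2}\|\phi\|_{L^2}^2\le C\sum e_i\le C.$$

Let $A_1z$ be the orthogonal projection of $\phi z+\phi^iz_i$ onto the holomorphic sections. Since $\Box\ge\frac12$ as in §6, the two sections differ in $L^2$ by at most $C\|\mathcal D\phi\|_{L^2}$. Moreover $A_1M=A_0$, so (3.4) gives $\|A_1-A_0\|_2\le Ck^{-1}\|A_0\|_2\le C$. Hence $\|A_0z-\phi z-\phi^iz_i\|_{L^2}\le C$. Taking the normal component and the component along $z$, we find
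$$q(A_0)+\|f_0-\phi\|_{L^2}^2\le C.$$

Compare $f_0-\phi$ at each point of $\Sigma$ with its mean over the unit coordinate ball about that point. By (7.3),
$$\sum_{x\in\Sigma}|f_0(x)-\phi(x)|^2\le C\big(\|f_0-\phi\|_{L^2}^2+q(A_0)\big)\le C.$$
As $\phi(x)=\phi(\hat x)$, Lemma 3 gives $q'(A_0)\le C$. By (7.8),
$$\mathrm{tr}(A_0U_J)=1+\int\varphi_J(f_0-\phi)\ge1-C_\delta\ell_J^{-2}\ge\tfrac12$$
for large $k$. Thus $|U_J|_*\ge c$.

*End of the proof.* Fix $\delta$ so small that (7.9) gives $|U_0-U_J|_*\le\frac12|U_J|_*$. Then
$$\mathrm{tr}(U_0\,Q'^{-1}U_J)=\mathrm{tr}(U_J\,Q'^{-1}U_0)\ge\tfrac12|U_J|_*^2\ge c.$$
Let $s\ge2$ be the larger of $p$ and its conjugate exponent, and let $s'$ be the smaller. Hölder's inequality, applied to one of the two traces, and (7.8) give
$$c\le\Lambda_p(z')\,\|U_J\|_s\,\|U_0\|_{s'}\le C\Lambda_p(z')\,\ell_J^{-4}\,(\ell_0/\ell_J)^{n-2-2n/s}.$$
Here $n-2-2n/s=2\alpha_p$, $\ell_J\ge c\sqrt k$ and $\ell_0\le C\eta^{-1/2}$. Therefore $\Lambda_p(z')\ge ck^2(k\eta)^{\alpha_p}$. The last assertion of the theorem is the case $p=\infty$, $\eta=\min(\epsilon,1)$. ∎

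*Remark 1.* Theorem 1 gives an existence criterion whose exponent does not depend on the dimension. For each $K\ge1$ there is $c_K>0$ such that, for large $k$, every $z\in\mathcal B_k(R,K/k)$ with $\|E\|_\infty\le c_Kk^{-3}$ can be deformed to a balanced basis in $\mathcal B_k(R,2K/k)$.

Indeed, solve $\dot z=Az$ with $A=-\frac12Q^{-1}E(0)$, so that $E(t)=(1-t)E(0)$. As long as $z\in\mathcal B_k(R,2K/k)$, Theorem 1 and (3.1) bound $\|A\|_\infty$ and the $C^r$ norm of $d\tilde\omega/dt$ by $C_Kc_K/k$. For small $c_K$ the path therefore reaches $t=1$.

If $\omega_0$ has constant scalar curvature, the approximate solutions of [D] with $\|E\|_\infty=O(k^{-4})$ satisfy these hypotheses. So Donaldson's balanced bases have $\Lambda_p\le Ck^2$ for all $p$.

*Remark 2.* In the examples of Theorem 2, the metrics $\tilde\omega'/k$ converge to $\omega_0$ in $C^\infty$. So no strengthening of the notion of bounded geometry can restore the bound $Ck^2$ for $n\ge3$, as long as one only assumes $\|E\|_\infty<\epsilon$. We do not know whether $R$-bounded geometry together with $\|E\|_\infty=O(1/k)$ suffices, without the requirement in (2.2) that the metric be equally close to $\tilde\omega_0$.
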